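\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\hspace{0.5em}}

\begin{document}

\title{Grassmannian Frames of Arbitrary Redundancy\\
and the Sharpness of the Welch Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximal correlation of $N$ unit vectors in dimension $m$ is at least
$\sqrt{(N-m)/(m(N-1))}$, with equality exactly for equiangular tight
frames. We first study equality in this bound. Combining the boundary
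operator of a simplex with graph decompositions and Hadamard matrices, we
construct real equiangular tight frames whose redundancies $N/m$ are dense
in $[1,\infty)$. We then determine the correlation of Grassmannian frames
asymptotically. In $\C^m$, for $m+2\le N\le m^2$, the bound is sharp up to
a factor $1+o(1)$ if and only if $N-m\to\infty$. In $\R^m$ the same holds
for $N=o(m^2)$. Finally we draw consequences for spreading sequences and for
erasure coding.
\end{abstract}

\noindent
{\em Key words:} Grassmannian frame, equiangular tight frame, Welch bound,
signed graph, graph decomposition, Hadamard matrix, Gauss sum.

\section{Introduction}

A spanning system with more elements than dimensions cannot be orthogonal.
In coding and communication one nevertheless wants such systems. The
application dictates their redundancy, as a code rate or as the number of
users per dimension, and the designer tries to keep the correlations
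between the elements small.

Strohmer and Heath~\cite{SH03} call the best systems of a given size
{\em Grassmannian frames}. Their main theorem gives a lower bound for the
correlation, due to Welch~\cite{Wel74}. It identifies the cases of equality
as the equiangular tight frames, and it confines these cases to $N\le m^2$
in $\C^m$ and to $N\le m(m+1)/2$ in $\R^m$. The theorem does not say how
good the bound is inside this range. Many equiangular tight frames have
been found since, but their redundancies cluster at special values. For
instance, I know of no earlier construction of $10n$ vectors in dimension
$3n$ whose correlation is within a factor $1+o(1)$ of the bound.

We show that no redundancy is exceptional. Near every large pair $(m,N)$
of bounded redundancy there is a pair for which the Welch bound is attained
exactly, even by real vectors. Together with constructions for very small
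and very large redundancy, this gives the asymptotic correlation of
Grassmannian frames in the whole complex range and in the real range
$N=o(m^2)$.

\medskip

Section~\ref{s:main} states the results and compares them with earlier
work. Section~\ref{s:etf} constructs the equiangular tight frames.
Section~\ref{s:near} treats nearly optimal frames and completes the proof
of the asymptotic theorem. Section~\ref{s:appl} contains two applications.

\subsection{Notation}

Throughout, $\E$ is $\R$ or $\C$. The {\em maximal correlation} of unit
vectors $f_1,\dots,f_N\in\E^m$ is $\max_{k\ne l}|\langle f_k,f_l\rangle|$,
and their {\em redundancy} is $N/m$. They form an {\em equiangular tight
frame} (ETF) if $\sum_k f_kf_k^*=\frac Nm I$ and $|\langle f_k,f_l\rangle|$
is the same for all $k\neq l$.

A positive semidefinite matrix over $\E$ with unit diagonal and rank at
most $m$ is the Gram matrix of unit vectors in $\E^m$. If the rank is $m$
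and all non-zero eigenvalues agree, these vectors form a tight frame. A
{\em Hadamard matrix} of order $h$ over $\E$ has entries of modulus one and
satisfies $HH^*=hI$. We write $J_n$ for the $n\times n$ matrix of ones,
$e(x)=e^{2\pi ix}$, and $x\sim y$ for $x/y\to1$. The facts we use about
Gauss and Jacobi sums are in~\cite[Chapter~5]{LN97}.

\section{Finite Grassmannian frames and the Welch bound}\label{s:main}

\begin{definition}
Let $\mu_\E(m,N)$ be the smallest maximal correlation of $N$ unit vectors in
$\E^m$. For $N>m$ put
\[
W(m,N)=\sqrt{\frac{N-m}{m(N-1)}}.
\]
\end{definition}

For $N\ge m$ a minimizer can be chosen to span $\E^m$. Indeed, if it does
not span, a vector in the span of the others can be replaced by one
orthogonal to all of them. Thus $\mu_\E(m,N)$ is the maximal correlation of
a Grassmannian frame. It is non-increasing in $m$ and non-decreasing in $N$.
By~\cite[Theorem~2.3]{SH03},
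\begin{equation}\label{welch}
\mu_\R(m,N)\ge\mu_\C(m,N)\ge W(m,N),
\end{equation}
and unit vectors have maximal correlation $W(m,N)$ exactly when they form an
ETF. For $N=m+1$ the regular simplex gives equality. Two questions remain.

\smallskip\noindent
{\bf Problem 1:} At which redundancies can equality hold in~\eqref{welch}?\\
{\bf Problem 2:} When does~\eqref{welch} give the true size of
$\mu_\E(m,N)$?

\begin{theorem}\label{th:etf}
Every open interval in $(1,\infty)$ contains a rational number $\rho$ for
which there are real equiangular tight frames of $N_j$ vectors in
$\R^{m_j}$, $j=1,2,\dots$, such that
\[
N_j\to\infty,\qquad N_{j+1}/N_j\to1,\qquad N_j/m_j\to\rho .
\]
In particular, every real number $\ge1$ is a limit of redundancies of real
ETFs.
\end{theorem}

\begin{theorem}\label{th:main}
Let $(m,N)$ run through any sequence with $m\to\infty$ and $N\ge m+2$.
Suppose that
\[
\E=\C\ \text{ and }\ N\le m^2,\qquad\text{or}\qquad
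\E=\R\ \text{ and }\ N/m^2\to0 .
\]
Then
\begin{equation}\label{asym}
\mu_\E(m,N)=(1+o(1))\sqrt{\frac{N-m}{m(N-1)}}
\end{equation}
holds if and only if $N-m\to\infty$.
\end{theorem}

The new part of Theorem~\ref{th:main} is sufficiency. Necessity follows
from a bound of Bukh and Cox. The complex range cannot be enlarged by a
constant factor. In the real case the theorem falls short of the full range
$N\le m(m+1)/2$: for $N$ of order $m^2$ we obtain the answer in general only
within a factor $\sqrt2$. See the remark at the end of
Section~\ref{s:near}.

Before turning to the proofs we review the related work.

\head{Equiangular tight frames from designs:}
Conference matrices give ETFs of redundancy two~\cite{SH03};
see~\cite{Gla26} for recent work on this case. Steiner systems with blocks
of size $K$ give ETFs whose redundancy tends to $K$~\cite{GS70,FMT12}, and
their Naimark complements have redundancy tending to $K/(K-1)$. Fickus and
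Jasper~\cite{FJ19} observed that the ETFs then known with $N>2m>2$ either
come from difference sets, or have $N=m^2$, or have redundancy $K(1\pm1/S)$
with integers $K,S$. They constructed many more of the last kind. As far as
I know, the integers and the numbers $K/(K-1)$ are the only finite limits
of redundancies of ETFs found so far, over either field
(cf.~\cite{FM15}). Our construction generalizes the Steiner construction,
from which it takes the idea of placing a Hadamard matrix at each point of
a design.

\head{Signed graphs with two eigenvalues:}
In place of the blocks of a Steiner system we use sparse tight frames that
come from the boundary operator of a simplex. The underlying identity is
classical. It was used to sign the Johnson graphs with two eigenvalues by
Fallat, Gupta, Herman and Parenteau~\cite{FGHP24}, and it also yields
Huang's signed hypercube~\cite{Hua19}.

\head{Nearly orthogonal vectors:}
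Bukh and Cox~\cite{BC20} study $k=N-m$ fixed and $m\to\infty$. They improve
on~\eqref{welch} in this regime. They also show, for each $\eps>0$ and each
large fixed $k$, that $\mu_\E(m,m+k)\le(1+\eps+o(1))\sqrt k/m$. We use both
their lower bound and their method of repeating vectors.

\head{Codebooks and mutually unbiased bases:}
Many families of codebooks meet the Welch bound asymptotically, with
parameters tied to prime powers; see~\cite{Hen17,WWFY26} and the references
there. Mutually unbiased bases give $m^2+m$ vectors in $\C^m$ with
correlation $1/\sqrt m$ when $m$ is a prime power~\cite{WF89}, and
$m(m+2)/2$ such vectors in $\R^m$ when $m$ is a power of
four~\cite{CCKS97}. The first family is easily adapted to all dimensions,
whereas the powers of four are too sparse for this. In other real
dimensions the Latin square method~\cite{WB05} reaches about $m^{3/2}$
vectors.

\section{Construction of optimal Grassmannian frames}\label{s:etf}

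\subsection{Sparse tight frames}

\begin{definition}
Let $1\le b\le K$ be integers. A real symmetric matrix $G$ has {\em type}
$(K,b)$ if $G^2=KG$, its diagonal entries equal $b$, and its other entries
lie in $\{0,\pm1\}$. The graph $\Gamma(G)$ joins $i\ne j$ when
$G_{ij}\neq0$.
\end{definition}

The diagonal of $G^2=KG$ shows that $\Gamma(G)$ is regular of degree
$b(K-b)$.

\begin{lemma}\label{le:type}
Let $1\le t\le s$ and $w\ge1$ be integers.\\
(a) There is a matrix of type $(s,t)$ and order $\binom st$.\\
(b) There is a matrix of type $(ws,wt)$ and order $2^{ws}\binom st$.
\end{lemma}

\begin{proof}
(a) Take an orthonormal basis $\{e_T\}$ indexed by the subsets of
$\{1,\dots,s\}$. Put
$c_ie_T=(-1)^{|\{j\in T:\,j<i\}|}e_{T\setminus\{i\}}$ if $i\in T$, and
$c_ie_T=0$ otherwise. These operators satisfy $c_ic_j+c_jc_i=0$ and
$c_ic_j^*+c_j^*c_i=\delta_{ij}I$. Hence $\partial=\sum_ic_i$ satisfies
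\begin{equation}\label{boundary}
\partial^2=0,\qquad \partial\partial^*+\partial^*\partial=sI ,
\end{equation}
and so $(\partial^*\partial)^2=s\,\partial^*\partial$. The operator
$\partial^*\partial$ preserves the span of the $e_T$ with $|T|=t$. Let $G$
be its restriction to that span. The entry
$G_{TT'}=\langle\partial e_T,\partial e_{T'}\rangle$ equals $t$ if $T=T'$,
equals $\pm1$ if $|T\cap T'|=t-1$, and vanishes otherwise.

(b) Apply~\eqref{boundary} with $w$ in place of $s$. It shows that
$U=w^{-1/2}(\partial+\partial^*)$ is a symmetric matrix of order $2^w$ with
$U^2=I$. Its entries are $0$ and $\pm w^{-1/2}$. For a $t$-subset $T$ of
$\{1,\dots,s\}$, let $O_T$ be the Kronecker product of $s$ factors, the
$i$-th being $U$ if $i\in T$ and $I$ otherwise. Define a block matrix $G'$
by
\[
G'_{TT'}=w\,G_{TT'}\,O_TO_{T'} .
\]
It is orthogonally similar to $wG\otimes I$, so $G'^2=ws\,G'$. Its diagonal
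blocks are $wtI$. If $T\ne T'$ and $G_{TT'}\ne0$, then $O_TO_{T'}$ has
exactly two factors $U$, so its entries are $0$ and $\pm1/w$.
\end{proof}

\subsection{From sparse frames to equiangular frames}

We need the following extension of Wilson's decomposition theorem, due to
Barber, K\"uhn, Lo and Osthus~\cite[Theorem~1.2]{BKLO16}. We state it for
regular graphs.

\begin{theorem}[\cite{BKLO16}]\label{th:dec}
For each regular graph $F$ of degree $d\ge1$ there are $\gamma>0$ and $v_0$
with the following property. Let $X$ be a regular graph on $v\ge v_0$
vertices whose degree is at least $(1-\gamma)v$ and is divisible by $d$. If
the number of edges of $F$ divides that of $X$, then the edges of $X$ can be
partitioned into copies of $F$.
\end{theorem}

The construction combines two types whose diagonals differ by one.

\begin{theorem}\label{th:constr}
Let $1\le b<K$ and $a=K-b$. Let $G_1$ and $G_2$ have types $(K,b)$ and
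$(K,b+1)$, and orders $n_1$ and $n_2$. There is an $h_0$ such that the
following holds for $h\ge h_0$. If a Hadamard matrix of order $h$ over $\E$
exists, and if $v=hab+a-b$ satisfies
\begin{equation}\label{div}
n_2\mid v,\qquad n_1\mid v(h-1),
\end{equation}
then there is an ETF of $N$ vectors in $\E^m$, where
\[
N=vh,\qquad m=\frac{v(hb+1)}{K}.
\]
Its maximal correlation is $1/(hb+1)$.
\end{theorem}

\begin{proof}
Split $v$ points into sets of size $n_2$ and draw a copy of $\Gamma(G_2)$
on each set. The remaining pairs of points form a regular graph $X$ of
degree
\[
v-1-(b+1)(a-1)=(h-1)ab .
\]
This differs from $v$ by a constant and is a multiple of the degree $ab$ of
$\Gamma(G_1)$. The graph $X$ has $v(h-1)ab/2$ edges, which by~\eqref{div} is
a multiple of $n_1ab/2$. So for large $h$, Theorem~\ref{th:dec} partitions
the edges of $X$ into copies of $\Gamma(G_1)$.

Each point $x$ now lies in one copy of $\Gamma(G_2)$, which we label
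$(x,0)$, and in $h-1$ copies of $\Gamma(G_1)$, which we label
$(x,1),\dots,(x,h-1)$. Each of the $vh$ labels belongs to exactly one copy.
Let $A$ be the matrix indexed by the labels that agrees with $G_1$ or $G_2$
on the labels of each copy and vanishes between different copies. As a
direct sum of matrices $G_1$ and $G_2$, it is symmetric and satisfies
$A^2=KA$.

Now divide $A$ into $h\times h$ blocks $A_{xy}$ according to the points.
The labels at one point belong to different copies, so
\[
A_{xx}=\operatorname{diag}(b+1,b,\dots,b).
\]
For $x\ne y$ the pair $xy$ is an edge of exactly one copy. Hence $A_{xy}$
has exactly one non-zero entry, which is $\pm1$.

Let $H$ be the Hadamard matrix, with rows $H_0,\dots,H_{h-1}$, and put
\[
R=(I_v\otimes H)^*A\,(I_v\otimes H).
\]
Then $R$ is hermitian and $R^2=hKR$. Its blocks are
\[
R_{xx}=hb\,I+H_0^*H_0,\qquad R_{xy}=\pm H_i^*H_j\quad(x\ne y),
\]
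where $(i,j)$ is the position of the non-zero entry of $A_{xy}$. So the
diagonal entries of $R$ equal $hb+1$ and all other entries have modulus one.
The rank of $R$ is $\operatorname{trace}(R)/(hK)=m$. Therefore $R/(hb+1)$
is the Gram matrix of an ETF in $\E^m$.
\end{proof}

It remains to satisfy~\eqref{div} with the order of a real Hadamard matrix.
For this we want $n_2$ to be coprime to $ab$, which is the purpose of
part~(b) of Lemma~\ref{le:type}.

\begin{proof}[Proof of Theorem~\ref{th:etf}]
Choose integers $1\le t<s$ with $s$ odd and $s/t$ in the given interval.
Let $w=2\cdot3^iC$, where $i\ge1$ and $C$ is the odd part of $\binom st$.
Since $s-2t$ is odd, we have $w(s-2t)\equiv6\pmod 8$ for every second $i$.
Fix such an $i$, so large that $ws/(wt-1)$ lies in the interval, and put
\[
K=ws,\qquad b=wt-1,\qquad a=w(s-t)+1,\qquad\rho=K/b .
\]
Then $ab\equiv-1$ and $a-b\equiv2$ modulo $w$, and $c=(a-b)/4$ is an even
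integer.

Lemma~\ref{le:type}(a) gives $G_1$ of type $(K,b)$ and order
$n_1=\binom Kb$. Lemma~\ref{le:type}(b) gives $G_2$ of type $(K,b+1)$ and
order $n_2=2^{ws}\binom st$. Write $n_1n_2=M_1M_2$, where all prime factors
of $M_1$ divide $w$ and $M_2$ is coprime to $w$. All prime factors of $n_2$
divide $w$, so $n_2\mid M_1$.

For every odd prime $q$, Paley's constructions~\cite{Pal33} followed by
doubling give a real Hadamard matrix of order $h=4(q+1)$. For this $h$ we
have $v=4(abq+ab+c)$ and $h-1=4q+3$. Consider the congruences
\begin{equation}\label{cong}
ab\,q\equiv-(ab+c)\pmod{M_1},\qquad 4q\equiv-3\pmod{M_2}.
\end{equation}
They imply $M_1\mid v$ and $M_2\mid h-1$, and hence~\eqref{div}.

The number $ab$ is coprime to $M_1$. So is $ab+c$, because it is odd and
$4(ab+c)\equiv-2$ modulo each odd prime factor of $w$. Moreover $M_2$ is
coprime to $6$. Thus~\eqref{cong} defines a reduced residue class modulo
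$M_1M_2$. By the prime number theorem for arithmetic progressions, this
class contains infinitely many primes $q_1<q_2<\cdots$, and
$q_{j+1}/q_j\to1$. For large $j$, Theorem~\ref{th:constr} gives a real ETF
with
\[
N_j\sim16\,ab\,q_j^2,\qquad \frac{N_j}{m_j}=\frac{hK}{hb+1}\to\rho .
\qedhere
\]
\end{proof}

\head{Example:}
Let $K=10$ and $b=3$. Lemma~\ref{le:type} gives $n_1=120$ and, with
$(s,t,w)=(5,2,2)$, $n_2=10240$. Let $q\equiv2437\pmod{15360}$ be prime and
$h=2(q+1)$, which is the order of a real Hadamard matrix. Then $v=21h+4$ is
divisible by $10240$ and $h-1$ is divisible by $3$, so~\eqref{div} holds.
For all large such $q$ there is a real ETF with
\[
N=h(21h+4),\qquad m=\frac{(21h+4)(3h+1)}{10}.
\]
The redundancy tends to $10/3$.

\head{Remark:}
(i) For $b=K-1$, $G_1=KI-J_K$ and $G_2=(K)$, Theorem~\ref{th:constr} gives
the Naimark complements of Steiner ETFs.\\
(ii) For $b=1$ the parameters are those called $K$-negative
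in~\cite{FJ19}. Let $K=2s\ge4$. Lemma~\ref{le:type} gives $n_1=K$ and
$n_2=s4^s$. Since $n_2$ is a multiple of $n_1$ and is coprime to $ab=K-1$,
condition~\eqref{div} holds on a residue class of $h$. Taking Fourier
matrices for $H$, we obtain infinitely many complex $K$-negative ETFs for
every even $K\ge4$. The families in~\cite{FJ19} cover special values of
$K$.

\section{Nearly optimal Grassmannian frames}\label{s:near}

We treat bounded redundancy first, and then large redundancy over each
field.

\subsection{Bounded redundancy}

\begin{proposition}\label{pr:mid}
If $m\to\infty$ and $N/m\to\rho\in(1,\infty)$, then
$\mu_\R(m,N)\sim W(m,N)$.
\end{proposition}

\begin{proof}
We have $N\,W(m,N)^2\to\rho-1$. Take a sequence of ETFs from
Theorem~\ref{th:etf} with limiting redundancy $\rho'>\rho$. Let $j$ be the
first index with $N_j\ge N$. Then $N_j\sim N$ and $m_j\sim N/\rho'$, so
eventually $m_j\le m$. Hence
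\[
N\mu_\R(m,N)^2\le N\,W(m_j,N_j)^2\to\rho'-1 .
\]
Since $\rho'$ can be taken arbitrarily close to $\rho$, the claim follows
from~\eqref{welch}.
\end{proof}

The next proof uses the repetition device of~\cite{BC20}.

\begin{proposition}\label{pr:low}
If $N/m\to1$ and $k=N-m\to\infty$, then $\mu_\R(m,N)\sim W(m,N)$.
\end{proposition}

\begin{proof}
Here $W(m,N)\sim\sqrt k/N$. Fix an integer $r\ge2$ and put $n=rk$. By
Proposition~\ref{pr:mid} there are $n$ unit vectors in $\R^{n-k}$ with
maximal correlation $\mu_0\sim((r-1)n)^{-1/2}$. Let $R$ be their Gram
matrix. Put $\ell=\lfloor N/n\rfloor$, which tends to infinity, and
\[
R'=I+\ell^{-1}(R-I)\otimes J_\ell .
\]
The eigenvalues of $R'$ are those of $R$ together with ones. So $R'$ is
positive semidefinite with nullity at least $k$. It has unit diagonal, and
its other entries have modulus at most $\mu_0/\ell$. The direct sum of $R'$
with an identity matrix of order $N-\ell n$ has rank at most $m$. Therefore
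\[
\mu_\R(m,N)\le\frac{\mu_0}{\ell}\sim\sqrt{\frac r{r-1}}\,\frac{\sqrt k}N .
\]
Now let $r\to\infty$ and use~\eqref{welch}.
\end{proof}

\subsection{Large redundancy in complex space}

Here a routine modification of the bases in~\cite{WF89} suffices.

\begin{proposition}\label{pr:complex}
As $m\to\infty$, we have $\mu_\C(m,(m+2)^2)\le(1+o(1))/\sqrt m$.
\end{proposition}

\begin{proof}
Let $p$ be the least prime $\ge m+2$. By~\cite{BHP01},
$\ell=p-m=O(m^{0.525})$. For $(\alpha,\beta)\in\F_p^2$ put
$g_{\alpha,\beta}(x)=e((\alpha x^2+\beta x)/p)$. If
$(\alpha,\beta)\ne(0,0)$, the sum $S_{\alpha,\beta}$ of $g_{\alpha,\beta}$
over $\F_p$ has modulus at most $\sqrt p$.

Choose an $\ell$-subset $Z$ of $\F_p$ uniformly at random. By Hoeffding's
inequality for sampling without replacement~\cite{Hoe63}, the real part of
$\sum_{x\in Z}g_{\alpha,\beta}(x)-\frac\ell pS_{\alpha,\beta}$ has modulus
at least $\tau$ with probability at most $2e^{-\tau^2/(2\ell)}$. The same
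holds for the imaginary part. Take $\tau=\sqrt{6\ell\log p}$. Since
$4p^2\cdot p^{-3}<1$ for $p\ge5$, some $Z$ satisfies
\[
\Big|\sum_{x\notin Z}g_{\alpha,\beta}(x)\Big|
\le\frac mp\sqrt p+\sqrt2\,\tau\le(1+o(1))\sqrt m
\]
for all $(\alpha,\beta)\ne(0,0)$. The restrictions of the $p^2$ functions
$m^{-1/2}g_{\alpha,\beta}$ to $\F_p\setminus Z$ are the required vectors.
\end{proof}

\subsection{Large redundancy in real space}

The inner products of the preceding vectors have varying phases, so simply
identifying $\C^m$ with $\R^{2m}$ loses a factor $\sqrt2$. We avoid this
loss by joining several such systems so that their inner products add up to
a real number of the right size.

Let $V$ be a finite-dimensional vector space over $\F_5$. We call a
non-zero function $u:V\to\{0,\pm1\}$ {\em admissible} if $u(0)=0$ and
$u(cx)=u(x)$ for all $c\in\F_5^*$. Write $|u|$ for the size of its support,
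and put
\[
\hat u(\theta)=\sum_{x\in V}u(x)\,e(\theta(x)/5),\qquad
\kappa(u)=|u|^{-1/2}\max_\theta|\hat u(\theta)|,
\]
where $\theta$ runs over the linear forms on $V$. The tensor power
$u^{\otimes s}$ on $V^s$ is again admissible, with
$|u^{\otimes s}|=|u|^s$ and $\kappa(u^{\otimes s})=\kappa(u)^s$.

\begin{lemma}\label{le:lift}
Let $u$ be admissible. For all large even $n$, with $q=5^n$,
\[
\mu_\R(|u|q,\,q^2)\le\frac{\kappa(u)}{\sqrt{|u|q}} .
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the quadratic character of $\F_q$, with $\eta(0)=0$. It is
trivial on $\F_5^*$ because $n$ is even. We first find an $\F_5$-linear map
$L:V\to\F_q$ such that
\begin{equation}\label{signs}
\eta(L(x))=u(x)\quad\text{whenever }u(x)\ne0 .
\end{equation}
This is a standard character sum argument, cf.~\cite{GS71}. Choose one
non-zero vector from each line in the support of $u$, say $x_1,\dots,x_M$.
For linear maps $A,B:V\to\F_q$ consider
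\[
\prod_iA(x_i)\prod_{i<j}\big(A(x_i)B(x_j)-A(x_j)B(x_i)\big).
\]
This is a polynomial of degree $M^2$ in the values of $A$ and $B$ on a
basis. It is non-zero because the $x_i$ are pairwise independent. For
$q>M^2$ we can therefore choose $A,B$ at which it does not vanish. Then the
polynomials $P_i(z)=A(x_i)z+B(x_i)$ have degree one and distinct roots.

Weil's bound~\cite[Theorem~5.41]{LN97} gives
$|\sum_z\eta(P(z))|\le(\deg P-1)\sqrt q$ for non-constant squarefree $P$.
Expanding the product, we get
\[
\sum_{z\in\F_q}\prod_{i=1}^M\big(1+u(x_i)\eta(P_i(z))\big)
\ge q-M2^M\sqrt q .
\]
The $M$ roots contribute at most $M2^M$. So for large $q$ some other $z$
gives a non-zero term, and $L=zA+B$ satisfies~\eqref{signs}.

Let $\psi(y)=e(\Tr(y)/5)$ for $y\in\F_q$. For $(\alpha,\beta)\in\F_q^2$
define a unit vector with $|u|q$ coordinates by
\[
f_{\alpha,\beta}(x,y)=(|u|q)^{-1/2}\,
\psi\big(L(x)(\alpha y^2+\beta y)\big),\qquad u(x)\ne0,\ y\in\F_q .
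\]
Replacing $x$ by $-x$ conjugates the coordinates, so all inner products are
real. The Gram matrix is thus also that of unit vectors in $\R^{|u|q}$.

Take two of the vectors, and let $(\alpha,\beta)\neq(0,0)$ be the difference
of their indices. If $\alpha=0$, the sum over $y$ vanishes for each $x$. If
$\alpha\ne0$, completing the square and using~\eqref{signs} gives
\[
\sum_y\psi\big(L(x)(\alpha y^2+\beta y)\big)
=\gamma\,\eta(\alpha)\,u(x)\,\psi\big(-L(x)\beta^2/(4\alpha)\big),
\]
where $\gamma=\sum_y\psi(y^2)$ has modulus $\sqrt q$. The inner product is
then $\gamma\eta(\alpha)\hat u(\theta)/(|u|q)$ for the linear form
$\theta(x)=-\Tr(L(x)\beta^2/(4\alpha))$. The bound follows.
\end{proof}

To reach all dimensions we need functions $u$ with $\kappa(u)$ near one for
which $|u|$ is far from a power of five. We obtain them by steering the
argument of a Gauss sum through field extensions, an idea used by
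Schmidt~\cite{Sch19} for Boolean functions.

\begin{lemma}\label{le:flat}
For each $\eps>0$ there are arbitrarily large $r=5^f$, with $4\mid f$, and
admissible functions $u$ on $\F_r$ with $|u|=(r-1)/2$ and
$\kappa(u)\le1+\eps$.
\end{lemma}

\begin{proof}
Let $\chi_0$ be a character of order four of $\F_5^*$. Let $\chi$ be its
composition with the norm from $\F_r$, with $\chi(0)=0$. An element
$c\in\F_5^*$ has norm $c^f=1$, so $u=\operatorname{Re}\chi$ is admissible.
Its support is the set of non-zero squares.

The linear forms on $\F_r$ are $\theta_y(x)=\Tr(xy)$. Write the Gauss sum
of $\chi$ as $g(\chi)=\sqrt r\,e^{i\varphi}$. Since $\chi(-1)=1$, we have
$g(\bar\chi)=\overline{g(\chi)}$, and so
$\hat u(\theta_y)=\operatorname{Re}(\bar\chi(y)g(\chi))$. Hence
\begin{equation}\label{kappa}
\kappa(u)=\sqrt{\frac{2r}{r-1}}\,\max\{|\cos\varphi|,|\sin\varphi|\}.
\end{equation}

We have $g(\chi_0)^2=\sqrt5\,J$, where the Jacobi sum $J=J(\chi_0,\chi_0)$
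is a Gaussian integer with $|J|^2=5$. The Hasse--Davenport relation gives
$g(\chi)=-g(\chi_0)^f$, that is,
\[
e^{i\varphi}=-(J^2/5)^{f/4}.
\]
The number $J^2/5=(\pm3\pm4i)/5$ is not a root of unity, so its powers are
dense in the unit circle. Thus $\varphi$ comes arbitrarily close to $\pi/4$
for arbitrarily large $f$, and~\eqref{kappa} proves the lemma.
\end{proof}

\begin{proposition}\label{pr:real}
For each $\eps>0$ there is a $c>0$ such that
$\mu_\R(m,\lfloor cm^2\rfloor)\le(1+\eps)/\sqrt m$ for all large $m$.
\end{proposition}

\begin{proof}
Fix $0<\delta<1$. Since $\log2/\log25$ is irrational, there is an $S$ such
that for every $m$ we can find integers $1\le s\le S$ and $j$ with
\[
(1-\delta)m\le2^{-s}25^j\le m .
\]
By Lemma~\ref{le:flat} we can fix $r=5^f$ and $u$ with
$\kappa(u)^S\le1+\delta$ and $(1-1/r)^S\ge1-\delta$. The integer $n=2j-fs$
is even and tends to infinity with $m$. So for large $m$ we may apply
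Lemma~\ref{le:lift} to $u^{\otimes s}$, which is one of $S$ fixed functions.
The resulting dimension is
\[
d=|u|^s5^n=(1-1/r)^s\,2^{-s}25^j,\qquad (1-\delta)^2m\le d\le m .
\]
The number of vectors is $5^{2n}\ge(1-\delta)^4r^{-2S}m^2$. Their maximal
correlation is at most
\[
\frac{1+\delta}{\sqrt d}\le\frac{1+\delta}{1-\delta}\cdot\frac1{\sqrt m}.
\]
It remains to take $\delta$ small enough.
\end{proof}

\subsection{The asymptotic correlation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose $N-m\to\infty$. It suffices to prove~\eqref{asym} along
subsequences on which $N/m$ has a limit $\rho\in[1,\infty]$. For
$\rho<\infty$ use~\eqref{welch} and Propositions~\ref{pr:mid}
and~\ref{pr:low}. For $\rho=\infty$ we have $W(m,N)\sim1/\sqrt m$,
and~\eqref{asym} follows from~\eqref{welch} and
Proposition~\ref{pr:complex} or~\ref{pr:real}.

If $N-m$ does not tend to infinity, it equals a constant $k\ge2$ along a
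subsequence. By~\cite[Theorem~1]{BC20},
\[
\mu_\C(m,m+k)\ge\frac1{\alpha_k(m+k)-1},\qquad
\alpha_k=\frac{(k-1)\sqrt{k+1}+1}{k^2}.
\]
The Cauchy--Schwarz inequality gives
$\sqrt{k-1}\sqrt{k^2-1}+1<k^{3/2}$, that is, $\alpha_k\sqrt k<1$. Since
$W(m,m+k)\sim\sqrt k/m$, relation~\eqref{asym} fails.
\end{proof}

\head{Remark:}
(i) The sum $\sum_{k,l}|\langle f_k,f_l\rangle|^4$ is at least
$2N^2/(m(m+1))$ in $\C^m$ and at least $3N^2/(m(m+2))$ in $\R^m$;
see~\cite{Wel74} and~\cite[Chapter~6]{Wal18}. This gives
\[
m^2\mu_\C^4\ge2-\frac{m^2}N-o(1),\qquad
m^2\mu_\R^4\ge3-\frac{m^2}N-o(1).
\]
As $W^2\le1/m$, relation~\eqref{asym} fails if $\liminf N/m^2>1$ in the
complex case, and if $\liminf N/m^2>1/2$ in the real case.\\
(ii) The real case with $N$ of order $m^2$ and $N\le m(m+1)/2$ is not
settled here. If $m$ is a power of four, then~\eqref{asym} holds there
by~\cite{CCKS97}. For general $m$, apply Proposition~\ref{pr:complex} in
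dimension $d=\lfloor m/2\rfloor$, and regard each vector $f$ and its
multiple $if$ as two vectors of $\R^{2d}$. This gives
$2(d+2)^2\ge m(m+1)/2$ vectors, and so $\mu_\R\le(\sqrt2+o(1))W$. I do not
know whether the factor $\sqrt2$ can be replaced by $1$.

\section{Applications}\label{s:appl}

The two applications below are existence statements. The frames come from
asymptotic theorems, and we make no claim about practical lengths.

\subsection{Spreading sequences}

In code-division multiple access one asks how many users can share $m$
dimensions at a given level of pairwise interference.

\begin{corollary}
Fix $0\le\tau<1$. The largest number of unit vectors in $\R^m$, or in
$\C^m$, with maximal correlation at most $\tau/\sqrt m$ is
\[
(1+o(1))\,\frac m{1-\tau^2}\qquad(m\to\infty).
\]
For fixed $\tau>1$ it is at least $c(\tau)m^2$ for all large $m$, with
$c(\tau)>0$.
\end{corollary}

\begin{proof}
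Let $\tau<1$. By~\eqref{welch}, $N\le(m-\tau^2)/(1-\tau^2)$. The case
$\tau=0$ is trivial. Otherwise let $1<\rho<1/(1-\tau^2)$.
Proposition~\ref{pr:mid} gives
$m\,\mu_\R(m,\lfloor\rho m\rfloor)^2\to1-1/\rho<\tau^2$, and we let $\rho$
tend to $1/(1-\tau^2)$. The last statement is Proposition~\ref{pr:real}.
\end{proof}

\subsection{Erasures and coding}

Encode a vector by its $N$ coefficients in a tight frame of unit vectors.
If the coefficients $k$ and $l$ are erased and replaced by zero, the error
operator of the usual reconstruction has norm
$\frac mN(1+|\langle f_k,f_l\rangle|)$. ETFs are therefore optimal for two
erasures, as observed by Holmes and Paulsen~\cite{HP04}. By
Theorem~\ref{th:etf}, this optimality is available near every rate. Given
$\delta\in(0,1)$ and $\eps>0$, and any sufficiently large $n$, there is a
real frame optimal for two erasures with $n\le N\le(1+\eps)n$ and
$|m/N-\delta|<\eps$.

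\end{document}
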